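\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cc}{\mathfrak C_c(\G,\LL)}
\newcommand{\red}{\mathrm r}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Pure infiniteness of groupoid Banach algebras]{Pure infiniteness of groupoid Banach algebras:\\ dynamical characterizations and dependence on $p$}
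\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $p\in[1,\infty]$, when the reduced $L^p$-crossed product of a minimal topologically free action of a free group on the Cantor set is purely infinite. For $1<p<\infty$ this happens exactly when there is no invariant probability measure. For $p=1,\infty$, and for the $\ell^1$-crossed product, it happens exactly when the space can be cut into clopen pieces and moved injectively into any non-empty open set. Consequently, pure infiniteness of simple groupoid $L^p$-operator algebras depends on $p$.

The first criterion comes from a stably finite/purely infinite dichotomy for twisted \'etale groupoids with property~A and finite-dimensional unit space, with no comparison hypothesis. The second comes from a rigidity theorem: for free groups, subequivalence of diagonal idempotents in the $L^1$-operator algebra is always implemented by a bisection.
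\end{abstract}

\maketitle

\section{Introduction}

The standard way to prove that the $C^*$-algebra of a dynamical system is purely infinite is to find a compression in the dynamics. This is how boundary actions \cite{LS}, locally contracting groupoids \cite{AD} and $n$-filling actions \cite{JR} are treated. The obvious obstruction is an invariant measure. It is known to be the only one when the type semigroup is sufficiently regular, see \cite{RSi}, \cite{BL}, \cite{RS}, \cite{KMP}, \cite{ACHMT}. Such regularity has recently been established for minimal amenable ample groupoids \cite{ET}, \cite{LMW}, see also \cite{GL}. On the other hand, Boldrini and Prasad \cite{BP} showed that it fails for some minimal actions of a free group.

The study of pure infiniteness for $L^p$-operator algebras started with Phillips's $L^p$-Cuntz algebras \cite{Ph1}. Bardadyn, Kwa\'sniewski and McKee \cite{BKM} proved that all graded essential Banach algebras of a minimal topologically free twisted \'etale groupoid $(\G,\LL)$ are simple. They also proved that these algebras are purely infinite under suitable local contraction or filling conditions. Their results apply to the reduced algebras $F^P_{\red}(\G,\LL)$, $P\subseteq[1,\infty]$, of Hausdorff groupoids. These conditions are only sufficient, and they do not involve $P$. This leaves two questions: what is the exact dynamical meaning of pure infiniteness of $F^P_{\red}(\G,\LL)$, and is it the same for all $P$?

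For Cantor actions of free groups we answer both questions completely. Given clopen sets $K,U$, we write $K\prec U$ if there is a compact open bisection with domain $K$ and range contained in $U$.

\begin{thmx}\label{thm:A}
Let a countable free group $\Gamma$ act minimally and topologically freely on the Cantor set $X$. Let $\G:=\Gamma\ltimes X$ and $\emptyset\neq P\subseteq[1,\infty]$.
\begin{enumerate}
\item If $\overline P\subseteq(1,\infty)$, then $F^P_{\red}(\G)$ is purely infinite if and only if there is no invariant probability measure on $X$.
\item If $\overline P$ contains $1$ or $\infty$, then $F^P_{\red}(\G)$ is purely infinite if and only if $X\prec U$ for every non-empty clopen $U\subseteq X$. The same criterion holds for $\ell^1(\Gamma,C(X))$.
\end{enumerate}
\end{thmx}

By \cite{BP} the two dynamical conditions are different. We therefore get:

\begin{corx}\label{cor:B}
There is a minimal topologically free Cantor action of a free group for which all the algebras $F^p_{\red}(\G)$, $p\in[1,\infty]$, are simple, and $F^p_{\red}(\G)$ is purely infinite if and only if $1<p<\infty$. Each of $F^1_{\red}(\G)$, $F^\infty_{\red}(\G)$, Hahn's algebra $F_I(\G)$ and $\ell^1(\Gamma,C(X))$ has a unital corner which is finite but not stably finite.
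\end{corx}

So the phenomenon discovered by R{\o}rdam \cite{Ro} occurs in simple dense Banach $*$-subalgebras of a purely infinite simple $C^*$-algebra. The two halves of Theorem~\ref{thm:A} follow from more general results. The second half needs neither minimality nor freeness:

\begin{thmx}\label{thm:C}
Let a free group $\Gamma$ act on a totally disconnected compact Hausdorff space $X$. Let $B$ be a Banach algebra completion of $C_c(\Gamma\ltimes X)$ whose norm dominates the $L^1$- or the $L^\infty$-operator norm. For clopen $K,U\subseteq X$, there are $v,w\in B$ with $1_K=w1_Uv$ if and only if $K\prec U$.
\end{thmx}

The closest earlier result is purely algebraic. Using Bergman's work on coproducts \cite{Ber}, Ara and Exel \cite{AE} identified the monoid of projective modules with the type semigroup for the algebraic crossed products attached to separated graphs. Theorem~\ref{thm:C} has to cope with approximate inverses, and by Corollary~\ref{cor:B} it is false for every reduced $L^p$-norm with $1<p<\infty$. We attach a homogeneous function to each edge of the Cayley tree and measure its positivity by the cohomological index of Fadell and Rabinowitz \cite{FR}. The resulting integers tell us how to route $K$ into $U$.

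The first half of Theorem~\ref{thm:A} holds far beyond free groups. Property~A (Definition~\ref{def:A}) is satisfied by amenable groupoids and by all partial actions of exact groups.

\begin{thmx}\label{thm:D}
Let $(\G,\LL)$ be a twisted second countable \'etale groupoid which is minimal and topologically free, has property~A, and has a unit space $X$ of finite covering dimension. Let $P\neq\emptyset$ and $\overline P\subseteq(1,\infty)$. If $X$ carries no non-zero invariant Radon measure, then the essential quotient of $F^P_{\red}(\G,\LL)$ is purely infinite simple.

If $\G$ is Hausdorff, then $F^P_{\red}(\G,\LL)$ is stably finite when such a measure exists, and purely infinite otherwise.
\end{thmx}

Under these hypotheses there may be no bisection that compresses a compact set into a given open set. We construct instead an approximate isometry whose error is small in the $C^*$-norm and bounded in Hahn's $I$-norm, and then we interpolate. The last step resembles the treatment of Powers averaging in \cite{HeP}, \cite{Ph2}. For $C^*$-algebraic regularity results based on Powers-type properties of a group, see \cite{Oz}. We do not address groupoids without property~A or with infinite-dimensional unit space, and at $p=1,\infty$ we obtain a characterization only for free groups.

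Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:diag} reduces pure infiniteness to a comparison of functions on $X$. Theorems~\ref{thm:D} and~\ref{thm:C} are proved in Sections~\ref{sec:tempered} and~\ref{sec:trees}, which are independent of each other. Section~\ref{sec:appl} contains the applications, including Theorem~\ref{thm:A} and Corollary~\ref{cor:B}.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{BKM}. Scalars are real or complex, and ideals are closed and two-sided. We put $[m]:=\{1,\dots,m\}$.

\subsection{Twisted groupoids}
Let $\G$ be an \'etale groupoid, not necessarily Hausdorff, with locally compact Hausdorff unit space $X$ and domain and range maps $d,r$. Put $\G_x:=d^{-1}(x)$. An open bisection $W$ induces a homeomorphism $h_W:d(W)\to r(W)$. A measure on $X$ is \emph{invariant} if all the maps $h_W$ preserve it. A twist is a Fell line bundle $\LL$ over $\G$. The open bisections over which $\LL$ is trivial form an inverse semigroup $S(\LL)$ that covers $\G$.

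On the convolution $*$-algebra $\Cc$ of compactly supported quasi-continuous sections we have the submultiplicative norms
\[
\|f\|_{*d}=\sup_{x}\sum_{d(\gamma)=x}|f(\gamma)|,\qquad \|f\|_{*r}=\|f^*\|_{*d},\qquad \|f\|_I=\max\{\|f\|_{*d},\|f\|_{*r}\}.
\]
Let $\|f\|_{p,\red}$ be the supremum of the norms of left convolution by $f$ on the spaces $\ell^p(\G_x,\LL)$. Then $\|\cdot\|_{1,\red}=\|\cdot\|_{*d}$ and $\|\cdot\|_{\infty,\red}=\|\cdot\|_{*r}$. The algebra $F^P_{\red}(\G,\LL)$ is the completion in $\sup_{p\in P}\|\cdot\|_{p,\red}$, and $F_I=F^{\{1,\infty\}}_{\red}$.

\subsection{Essential algebras}
By an \emph{essential algebra} we mean an essential groupoid Banach algebra $B$ which is $S$-graded for some $S$, see \cite[Definitions 2.3 and 4.9]{BKM}. It is a Hausdorff completion of $\Cc$ that contains $C_0(X)$ isometrically, and $C_c(X)$ contains a contractive approximate unit for it. Restriction to $X$ induces a contraction $\E$ from $B$ to the bounded Borel functions on $X$ modulo those with meager support, and $\ker\E$ contains no non-zero ideal.

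The algebra $F^P_{\red}(\G,\LL)$ has a canonical essential quotient, and it is itself essential when $\G$ is Hausdorff \cite[Remark 4.13]{BKM}. We need the following two results.

\begin{thm}[{\cite[Theorem 5.10 and Lemma 5.8]{BKM}}]\label{thm:BKM}
Let $\G$ be minimal and topologically free, and let $B$ be an essential algebra of $(\G,\LL)$.
\begin{enumerate}
\item $B$ is simple.
\item For $f\in\Cc$ and $\varepsilon>0$ there are contractions $a,b\in C_c(X)$, with $a=1$ on a non-empty open set, such that $\big\|abfa-\|\E(f)\|a^2\big\|_B\le\varepsilon$.
\end{enumerate}
\end{thm}

An idempotent $e$ is \emph{infinite} if $e=ts$ for some $s,t$ such that $st$ is an idempotent strictly below $e$. Otherwise it is \emph{finite}. An algebra is \emph{stably finite} if its matrix algebras contain no infinite idempotent. A simple Banach algebra $B$ is \emph{purely infinite} if for every non-zero $y\in B$ there are $x,z\in B$ such that $xyz$ is an infinite idempotent \cite[Definition 6.1]{BKM}.

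\section{Pure infiniteness and the diagonal}\label{sec:diag}

In this section $\G$ is minimal and topologically free, and $B$ is an essential algebra of $(\G,\LL)$. Inverses are taken in the unitization.

\begin{lem}\label{lem:absorb}
If $e\in M_m(B)$ is an infinite idempotent, then for every $n$ the products $xez$, with $x\in M_{n,m}(B)$ and $z\in M_{m,n}(B)$, are dense in $M_n(B)$.
\end{lem}
\begin{proof}
Write $e=ts$ with $s,t\in eM_m(B)e$ and $q:=e-st\neq0$. Then $tq=qs=0$, so $qt^is^jq=\delta_{ij}q$ for $i,j\geq1$. By simplicity, finite sums $\sum_ix_iqz_i$ are dense in $M_n(B)$. Such a sum equals $(\sum_ix_iqt^i)e(\sum_js^jqz_j)$.
\end{proof}

\begin{prop}\label{prop:criterion}
Assume that $X$ has no isolated points. The following are equivalent:
\begin{enumerate}
\item $B$ is purely infinite;
\item for every $h\in C_c(X)$ with $0\le h\le1$ and every non-empty open $U\subseteq X$, there are $g\in C_c(U)$ and $v,w\in B$ with $\|wgv-h\|<1$.
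\end{enumerate}
\end{prop}
\begin{proof}
Assume (1) and take any non-zero $g\in C_c(U)$. Applying Lemma~\ref{lem:absorb} to an infinite idempotent of the form $xgz$ gives (2).

Assume (2). For every $k\in C_c(X)$ and every non-empty open $U$ we can solve
\begin{equation}\label{eq:exact}
wgvk=k,\qquad g\in C_c(U),\quad v,w\in B.
\end{equation}
Indeed, apply (2) to some $h$ with $hk=k$ and put $t:=h-wgv$. Then $wgvk=(1-t)k$, and we replace $w$ by $(1-t)^{-1}w$.

Let $y\in B\setminus\{0\}$. As $\ker\E$ contains no non-zero ideal, some $y_1=x_0yz_0$ satisfies $\|\E(y_1)\|=1$. Approximate $y_1$ by an element of $\Cc$ and apply Theorem~\ref{thm:BKM}(2). We get $a,b\in C_c(X)$ such that $t:=a^2-aby_1a$ has norm less than one and $a=1$ on a non-empty open set $U$. Then $(1-t)^{-1}aby_1g=g$ for all $g\in C_c(U)$. Together with \eqref{eq:exact}, this shows that
\begin{equation}\label{eq:factor}
\text{every $k\in C_c(X)$ has the form $xyz$ with $x,z\in B$.}
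\end{equation}
So it suffices to find an infinite idempotent $e$ with $he=e$ for some $h\in C_c(X)$. We adapt the scaling elements of Blackadar and Cuntz \cite{BC}.

Choose disjoint non-empty precompact open sets $U_1,U_2,U_3$, and $k\in C_c(X)$ with $0\le k\le1$ which is $1$ on their union. Solve \eqref{eq:exact} with $g\in C_c(U_1)$, and take $g'\in C_c(U_1)$ with $g'g=g$. Put
\[
s:=gvk,\qquad t:=kwg',\qquad c:=(1-k^2)^{1/2}.
\]
Then $ts=k^2$ and $tc=cs=0$, so $(t+c)(s+c)=1$. Hence
\[
e:=1-(s+c)(t+c)=k^2-st-sc-ct
\]
is an idempotent in $B$. If $h\in C_c(X)$ and $hk=k$, then $he=e$. Also $ef=fe=f$ for all $f\in C_c(U_2\cup U_3)$.

Now solve $w_2g_2v_2h=h$ with $g_2\in C_c(U_2)$, and take $g_2'\in C_c(U_2)$ with $g_2'g_2=g_2$. The elements $s_2:=g_2v_2e$ and $t_2:=ew_2g_2'$ satisfy $t_2s_2=e$, and $s_2t_2$ is an idempotent below $e$. It is annihilated by $C_c(U_3)$, while $e$ is not. Thus $e$ is infinite.
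\end{proof}

\begin{rem}
By \eqref{eq:factor}, these conditions are also equivalent to density of $\{xyz:x,z\in B\}$ for every $y\neq0$. So the two notions of pure infiniteness compared in \cite[Remark 6.4]{BKM} agree for these algebras.
\end{rem}

\begin{prop}\label{prop:finite}
If $\G$ is second countable and Hausdorff, and $X$ carries a non-zero invariant Radon measure $\mu$, then $B=F^P_{\red}(\G,\LL)$ is stably finite for every non-empty $P\subseteq[1,\infty]$.
\end{prop}
\begin{proof}
Suppose that $e\in M_m(B)$ is an infinite idempotent. Pick $k\in C_c(X)^+$ with $\|e-eke\|<1$. Then $e=(1-(e-eke))^{-1}eke$. Pick $h\in C_c(X)^+$ equal to $1$ on an open set $O$ with $\mu(O)>0$. Fix $p\in P$ and $n\ge1$. By Lemma~\ref{lem:absorb}, there are an $m\times n$ matrix $v$ and an $n\times m$ matrix $w$ over $\Cc$ such that $wkv-h\otimes1_n$ has norm less than one on each $\ell^p(\G_x,\LL)^n$. Passing to adjoints if necessary, we may assume that $p\geq2$. Then $kv$ is injective on the $\ell^p$-vectors supported in $r^{-1}(O)$, and hence on the $\ell^2$-vectors with such support.

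Complexify if needed, and consider the von Neumann algebra generated by $\Cc$ on $\int^\oplus\ell^2(\G_x,\LL)\,d\mu(x)$. As $\mu$ is invariant, this algebra has a normal trace that restricts to $\mu$ on $L^\infty(X,\mu)$. The polar decomposition of $kv1_O$ gives $n\mu(O)\le m\mu(\supp k)$. This fails for large $n$.
\end{proof}

\section{Tempered algebras and the dichotomy}\label{sec:tempered}

\begin{defn}
An essential algebra $B$ is \emph{tempered} if $\|f_j\|_B\to0$ for every $\|\cdot\|_I$-bounded sequence $(f_j)$ in $\Cc$ with $\|f_j\|_{2,\red}\to0$.
\end{defn}

\begin{ex}\label{ex:tempered}
By the Riesz--Thorin theorem, $\|f\|_{p,\red}\le2\|f\|_I^{\theta}\|f\|_{2,\red}^{1-\theta}$ with $\theta=|1-2/p|$. The factor $2$ takes care of real scalars. Hence the essential quotient of $F^P_{\red}(\G,\LL)$ is tempered whenever $\overline P\subseteq(1,\infty)$.
\end{ex}

We use Yu's property~A uniformly over the fibers of $\G$. No continuity in $x$ is required.

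\begin{defn}\label{def:A}
We say that $\G$ has \emph{property~A} if for every compact $C\subseteq\G$ and $\delta>0$ there is $M$ such that, for each $x\in X$, there are probability measures $(\pi_\gamma)_{\gamma\in\G_x}$ on a countable set $\Omega$ with the following properties:
\begin{enumerate}
\item $\|\pi_{\gamma'}-\pi_\gamma\|_1\le\delta$ whenever $\gamma'\gamma^{-1}\in C$;
\item for each $\omega\in\Omega$ there are at most $M$ elements $\gamma$ with $\pi_\gamma(\omega)>0$.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:A}
For a partial action of a countable exact group $\Gamma$, each $\G_x$ is a subset of $\Gamma$, and we restrict a family witnessing property~A of $\Gamma$. For a topologically amenable groupoid we use right translates of a compactly supported approximately invariant mean.
\end{ex}

\subsection{Weights of large girth}
Let $\sigma:E\to V_0$ and $\tau:E\to V_1$ be local homeomorphisms of totally disconnected compact Hausdorff spaces. We view them as a bipartite multigraph. A \emph{closed walk} of length $2k$ is a sequence of edges $(e_j)_{j\in\mathbb Z/2k}$ with $e_j\neq e_{j+1}$ and
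\begin{equation}\label{eq:walk}
\tau(e_{2j-1})=\tau(e_{2j}),\qquad \sigma(e_{2j})=\sigma(e_{2j+1}),\qquad j=1,\dots,k.
\end{equation}
It is a \emph{cycle} if its $2k$ vertices are distinct, and then its edges are distinct too. A closed walk which is not a cycle contains a shorter cycle. For $w:E\to[0,\infty)$ and a vertex $x$, let $\Sigma w(x)$ be the sum of $w$ over the edges at $x$.

Cancelling cycles is a standard operation on fractional matchings, see \cite{BKS} for its use in measurable combinatorics. In the continuous setting a cycle may be a limit of paths that do not close up. We handle this by allowing a small error.

\begin{lem}\label{lem:girth}
Let $w:E\to[0,\infty)$ be locally constant, $M\geq1$ and $\delta>0$. There is a locally constant $w':E\to[0,\infty)$ such that $\{w'>0\}\subseteq\{w>0\}$, $\|\Sigma w'-\Sigma w\|_\infty\le\delta$, and $\{w'>0\}$ contains no cycle of length at most $2M$.
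\end{lem}
\begin{proof}
Suppose that $F:=\{w>0\}$ has no cycles of length less than $2k$. By induction, it suffices to remove those of length $2k$ without enlarging $F$, at an arbitrarily small cost in $\Sigma w$. All closed walks of length $2k$ in $F$ are cycles. They form a compact subset of $F^{2k}$, because $\sigma$ and $\tau$ are locally injective. Cover this set by finitely many boxes $F_1\times\dots\times F_{2k}$, where the $F_j$ are pairwise disjoint clopen sets on which $\sigma$ and $\tau$ are injective. We treat the boxes one at a time, and $w$ denotes the current weight.

Let $D$ be the clopen set of $e\in F_1$ for which there are edges $e_1=e$, $e_j\in F_j$ for $j\le 2k$, and $e_{2k+1}\in F_1$ satisfying \eqref{eq:walk}. The maps $e\mapsto e_j$ are homeomorphisms from $D$ onto clopen sets. Put $\phi(e):=e_{2k+1}$. Every cycle in the box starts at a fixed point of $\phi$. For $e\in F_1$, let
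\[
\lambda(e):=\min\{w(e_j):j\text{ even}\}
\]
if $e\in D$ and $w(e_1),\dots,w(e_{2k})>0$, and let $\lambda(e):=0$ otherwise.

Fix a large integer $L$. Let $l(e)$ be the largest $l\in\{0,\dots,L\}$ such that $\phi^i(e)$ is defined and $\lambda(\phi^i(e))=\lambda(e)$ for all $|i|\le l$. The function $\chi:=\lambda l/L$ is locally constant and $0\le\chi\le\lambda$. It vanishes outside $D\cap\phi(D)$ and equals $\lambda$ at the fixed points of $\phi$. For $e\in D$ we have $|\chi(\phi(e))-\chi(e)|\le\|w\|_\infty/L$. Indeed, if $\lambda(\phi(e))=\lambda(e)$ then the two values of $l$ differ by at most one, and otherwise both are zero.

For each $e\in D$ and $1\le j\le2k$, add $\chi(e)$ to $w(e_j)$ if $j$ is odd and subtract it if $j$ is even. The new weight is non-negative and locally constant. Its support has not grown, and it contains no cycle from the box. The changes in $\Sigma w$ cancel in pairs, except for a change by $\chi(\phi(e))-\chi(e)$ at the vertices $\sigma(\phi(e))$, $e\in D$. These vertices are distinct, so the cost is at most $\|w\|_\infty/L$.
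\end{proof}

\subsection{Compressions of bounded multiplicity}
From now until the end of the proof of Theorem~\ref{thm:tempered}, $\G$ is second countable and minimal, and $X$ has no non-zero invariant Radon measure. Then $X$ has no isolated points, since otherwise it would be a single discrete orbit with an invariant counting measure. The next lemma is a version of Tarski's theorem, cf.\ \cite{RSi}, \cite{KMP}.

\begin{lem}\label{lem:Tarski}
Let $K\subseteq X$ be compact and let $U\subseteq X$ be open and non-empty. There are $m\geq1$ and finitely many $V_j\in S(\LL)$ such that $\sum_j1_{d(V_j)}\geq2m1_K$ and $\sum_j1_{r(V_j)}\le m1_U$.
\end{lem}
\begin{proof}
For $f\in C_c(X)^+$, let $T(f)\subseteq C_c(U)^+$ consist of the functions $\sum_ig_i\circ h_{W_i}^{-1}$, where $f=\sum_ig_i$ is a finite sum, $W_i\in S(\LL)$, $r(W_i)\subseteq U$ and $g_i\in C_c(d(W_i))^+$. This set is convex, and it is non-empty by minimality. Splitting each $g_i$ in the proportion $f:f'$ shows that $T(f+f')=T(f)+T(f')$. Also $T(f\circ h_W^{-1})=T(f)$ for $W\in S(\LL)$ and $f\in C_c(d(W))^+$.

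Take $f_0\in C_c(X)^+$ equal to $1$ on $K$, and suppose that $0\notin\overline{T(f_0)}$. By the Hahn--Banach theorem, some finite real measure $\nu$ on $U$ has integral at least $1$ on $T(f_0)$. Then $\mu(f):=\inf_{g\in T(f)}\int g\,d|\nu|$ is additive, positively homogeneous and invariant, and $\mu(f_0)\geq1$. This contradicts our assumption.

Hence there is a decomposition $f_0=\sum_{i=1}^mg_i$ with $\sum_ig_i\circ h_{W_i}^{-1}\le1/4$. Restrict each $W_i$ to the sets $\{g_i>l/(4m)\}$, $l=1,2,\dots$. A point $x$ lies in at least $4mg_i(x)-1$ and at most $4mg_i(x)$ of these sets. So the non-empty restrictions have the required properties.
\end{proof}

We use the countable sum theorem and the second separation theorem of dimension theory \cite[Theorems 1.5.3 and 1.5.13]{En}. The latter says that if $Y$ is a subset of a separable metric space with $\dim Y\le n$, then any two disjoint closed sets can be separated by a closed set that meets $Y$ in dimension at most $n-1$.

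Let $Z\subseteq X$ be compact with $\dim Z\le n$, where $n\geq0$. Its saturation $Y:=r(d^{-1}(Z))$ is a countable union of compact sets that embed in $Z$, so $\dim Y\le n$. Put
\[
\B:=\{A\subseteq X\text{ precompact}:\dim(Y\cap\partial A)\le n-1\}.
\]
By the two theorems, $\B$ is a ring of sets that contains a base of the topology. A \emph{piece} is a pair $(W,A)$ with $W\in S(\LL)$, $A\in\B$ and $\overline A\subseteq d(W)$. In this case $h_W(A)\in\B$. We call a map between subsets of $X\times\mathbb N$ \emph{piecewise} if it is a finite union of maps $A\times\{i\}\ni(x,i)\mapsto(h_W(x),j)$, where $(W,A)$ is a piece. Compositions of piecewise maps are piecewise.

\begin{lem}\label{lem:mult}
Let $K,U,m$ be as in Lemma~\ref{lem:Tarski}, with $U\subseteq K$. There are an open set $K'\in\B$ containing $K$ and a piecewise injection $K'\times[2m]\to U\times[m]$. For each $N=2^l$, $l\geq1$, there are finitely many pieces $(W_i,A_i)$ with
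\[
\sum_i1_{A_i}=N1_{K'},\qquad\sum_i1_{h_{W_i}(A_i)}\le m1_U.
\]
\end{lem}
\begin{proof}
Each point of $K$ has an open neighborhood in $\B$ whose closure lies in $2m$ of the sets $d(V_j)$. Let $K'\supseteq K$ be a finite union of such neighborhoods. Partition $K'$ into finitely many sets from $\B$, each with a list $j_1,\dots,j_{2m}$ of distinct indices such that its closure lies in every $d(V_{j_s})$. Let $D_j$ be the union of the parts whose list contains $j$. Send $(x,s)$ to $(y,t)$, where
\[
y:=h_{V_{j_s}}(x),\qquad t:=\#\{j\le j_s:y\in h_{V_j}(D_j)\}\in[m].
\]
This map is piecewise. It is injective because $(y,t)$ determines $j_s$, then $x$, and then $s$.

Its two halves are injections of $K'\times[m]$ into $U\times[m]\subseteq K'\times[m]$ with disjoint images. Their $N$ compositions of length $l$ again have disjoint images. We take the pieces of the restrictions of these compositions to $K'\times\{1\}$.
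\end{proof}

The multiplicity $m$ does not depend on $N$. This is what will keep the $I$-norm bounded.

\subsection{Approximate isometries}
We first record an estimate for forests. The splitting into a row part and a column part is familiar from free groups, cf.\ \cite{HP}.

\begin{lem}\label{lem:forest}
Let $T$ be a finite matrix whose non-zero entries are the edges of a forest on the disjoint union of its rows and columns. Assume that the squared $\ell^2$-norms of its columns are at most $2$, and those of its rows are at most $\eta\le1$. Then the off-diagonal part of $T^*T$ has norm at most $4\sqrt\eta$ on $\ell^2$.
\end{lem}
\begin{proof}
Root each tree. Write $T=T_1+T_2$, where $T_1$ contains the entries whose column is the parent of their row. Each row of $T_1$ and each column of $T_2$ has at most one non-zero entry. So $T_1^*T_1$ and $T_2T_2^*$ are diagonal, $\|T_1\|\le\sqrt2$ and $\|T_2\|\le\sqrt\eta$. The matrices $T_1^*T_2$ and $T_2^*T_1$ have zero diagonal, and the off-diagonal part of the positive matrix $T_2^*T_2$ has norm at most $\eta$. The total is at most $2\sqrt{2\eta}+\eta\le4\sqrt\eta$.
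\end{proof}

\begin{prop}\label{prop:isometry}
Assume that $\G$ has property~A. Let $K,U,m$ be as in Lemma~\ref{lem:mult}, let $Z\subseteq K$ be compact with $\dim Z\le n$, and let $\varepsilon>0$. There is an open set $O\subseteq X$ with $\dim(Z\setminus O)\le n-1$ and the following property. For every $k\in C_c(O)$ with $0\le k\le1$ there is $v\in C_c(U)\Cc$ such that
\[
\|v^*v\|_I\le2m\qquad\text{and}\qquad\|v^*v-k\|_{2,\red}\le\varepsilon.
\]
\end{prop}
\begin{proof}
Choose $N=2^l$ such that $\eta:=2m/N\le1$ and $6\sqrt\eta\le\varepsilon$. Take pieces $(W_i,A_i)$ from Lemma~\ref{lem:mult} and write $h_i:=h_{W_i}$. Let $M$ be given by property~A for $\delta=1/N$ and the compact set $C=\bigcup_{i,j}(W_i\overline{A_i})^{-1}(W_j\overline{A_j})$.

Consider the bipartite multigraph on two copies of $K'$ in which $x\in A_i$ is joined to $h_i(x)$ by an edge $(i,x)$. For $A\in\B$, let $\widehat A$ be the Stone space of the Boolean algebra $\{A'\in\B:A'\subseteq A\}$. It contains $A$, since $\B$ separates points. The inclusion $A_i\subseteq K'$ and the map $h_i$ extend to homeomorphisms of $\widehat{A_i}$ onto clopen subsets of $\widehat{K'}$. So our graph is a union of connected components of a graph as in Lemma~\ref{lem:girth}, with edge space $\bigsqcup_i\widehat{A_i}$.

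Apply that lemma to the constant weight $1/N$, with error $\eta/2$. We get functions $w_i\geq0$ vanishing off $A_i$, each a finite combination of indicators of sets from $\B$, such that
\begin{equation}\label{eq:weights}
\Big|\sum_iw_i-1\Big|\le\eta\ \text{ on }K',\qquad\sum_iw_i\circ h_i^{-1}\le\eta,
\end{equation}
and the edges $(i,x)$ with $w_i(x)>0$ form no cycle of length at most $2M$. Let $O$ be $K'$ with the boundaries of these finitely many sets from $\B$ removed. Then $O$ is open, $\dim(Z\setminus O)\le n-1$, and each $w_i$ is locally constant on $O$.

Let $k$ be as in the statement. Each $kw_i$ is continuous, with compact support contained in $A_i$. Choose unitary sections $c_i$ of $\LL$ over $W_i$ and put
\[
v:=\sum_ic_i\cdot\big((kw_i)^{1/2}\circ d\big)\in C_c(U)\Cc.
\]
The summands are non-zero on disjoint sets, as there are no cycles of length two. Lemma~\ref{lem:mult}, \eqref{eq:weights} and the Cauchy--Schwarz inequality give $\|v\|_{*d}\le\sqrt{2N}$ and $\|v\|_{*r}\le\sqrt{m\eta}$. Therefore
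\[
\|v^*v\|_I\le\|v\|_{*d}\|v\|_{*r}\le2m.
\]

Fix $x\in X$ and choose unit vectors in the fibers of $\LL$ over $\G_x$. Let $T$ be the matrix of $v$ on $\ell^2(\G_x,\LL)$. The squared norms of its columns are at most $2$, and those of its rows are at most $\eta$. The range map sends a cycle in the bipartite graph of $T$ to a closed walk of the same length along edges of positive weight, because adjacent edges have different labels $i$. Hence the graph of $T$ has no cycles of length at most $2M$. So any $M$ columns of $T$ span a forest.

The diagonal of $T^*T$ is $(k\sum_iw_i)\circ r$, which is within $\eta$ of $k\circ r$. Let $R$ be the off-diagonal part. We bound it by the usual norm localization argument, cf.\ \cite{Sa}. Let $D_\omega$ be the diagonal operator with entries $\pi_\gamma(\omega)^{1/2}$, and put $R':=\sum_\omega D_\omega RD_\omega$. We have $\sum_\omega D_\omega^2=1$, and each $D_\omega$ has at most $M$ non-zero entries. So Lemma~\ref{lem:forest} gives
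\[
|\langle R'\xi,\xi\rangle|\le4\sqrt\eta\sum_\omega\|D_\omega\xi\|^2=4\sqrt\eta\,\|\xi\|^2.
\]
Moreover, $R'(\gamma',\gamma)=\langle\pi_{\gamma'}^{1/2},\pi_\gamma^{1/2}\rangle R(\gamma',\gamma)$, and the inner product is within $1/N$ of $1$ whenever $R(\gamma',\gamma)\neq0$. The absolute row and column sums of $R$ are at most $2m$, so $\|R-R'\|\le2m/N=\eta$. Altogether $\|v^*v-k\|_{2,\red}\le2\eta+4\sqrt\eta\le\varepsilon$.
\end{proof}

\begin{thm}\label{thm:tempered}
Let $(\G,\LL)$ be a twisted second countable, minimal, topologically free \'etale groupoid with property~A. Assume that $\dim X<\infty$ and that $X$ has no non-zero invariant Radon measure. Then every tempered essential algebra $B$ of $(\G,\LL)$ is purely infinite simple.
\end{thm}
\begin{proof}
We check Proposition~\ref{prop:criterion}(2) for given $h$ and $U$. Let $D:=\dim X$. Choose disjoint non-empty precompact open sets $U_0,\dots,U_D\subseteq U$, and a compact set $K$ that contains them and $\supp h$. Let $m_n$ be given by Lemma~\ref{lem:Tarski} for $K$ and $U_n$.

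Let $\varepsilon>0$ and $Z_D:=K$. For $n=D,\dots,0$, apply Proposition~\ref{prop:isometry} to $Z_n$ and $U_n$ to get $O_n$, and put $Z_{n-1}:=Z_n\setminus O_n$. Then $Z_{-1}=\emptyset$, so the sets $O_n$ cover $K$. Write $h=\sum_nk_n$ with $k_n\in C_c(O_n)^+$. Let $v_n$ be the element associated with $k_n$, and put $v:=\sum_nv_n$. As the sets $U_n$ are disjoint, $v^*v=\sum_nv_n^*v_n$. Thus
\[
\|v^*v-h\|_I\le1+2\sum_nm_n,\qquad\|v^*v-h\|_{2,\red}\le(D+1)\varepsilon.
\]
The first bound does not depend on $\varepsilon$. Since $B$ is tempered, $\|v^*v-h\|_B<1$ for small $\varepsilon$. Finally, $v=gv$ for some $g\in C_c(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Combine Theorem~\ref{thm:tempered}, Example~\ref{ex:tempered} and Proposition~\ref{prop:finite}.
\end{proof}

\section{Free groups and the extreme exponents}\label{sec:trees}

\subsection{An index for homogeneous functions}
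Fix $p\in(1,\infty)$ and a finite set $I$. By a \emph{form} on $\C^I$ we mean a continuous function $\varphi:\C^I\to\R$ with $\varphi(z\xi)=|z|^p\varphi(\xi)$ for all $z\in\C$. We need a substitute for the number of positive eigenvalues of a Hermitian form.

For an open subset $O$ of a complex projective space, let $\ind O$ be the least $k\geq0$ such that $c^k=0$ in $H^{2k}(O;\mathbb Q)$, where $c$ is the first Chern class of the tautological line bundle. This is the index of \cite{FR}. We have $\ind\emptyset=0$ and $\ind\PP(V)=\dim V$. The relative cup product gives $\ind(O\cup O')\le\ind O+\ind O'$. If a linear map induces a map $O\to O'$, then $\ind O\le\ind O'$. For a form $\varphi$ and $A\subseteq I$, put
\[
\nu_\varphi(A):=\ind\{[\xi]\in\PP(\C^A):\varphi(\xi)>0\}.
\]

\begin{lem}\label{lem:index}
Let $\varphi$ be a form on $\C^I$ and let $A\subseteq A'\subseteq I$.
\begin{enumerate}
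\item $0\le\nu_\varphi(A')-\nu_\varphi(A)\le|A'\setminus A|$.
\item $\nu_\varphi(A)+\nu_{-\varphi}(A)\le|A|$.
\item Let $\varphi_j$ be finitely many forms on $\C^{I_j}$, where $I_j\subseteq I$. Suppose that $\sum_j\varphi_j(\xi|_{I_j})>0$ for all non-zero $\xi$ in a subspace $V\subseteq\C^I$ of codimension at most $u$. Then $\sum_j\nu_{\varphi_j}(A\cap I_j)\geq|A|-u$.
\end{enumerate}
\end{lem}
\begin{proof}
(1). Monotonicity is clear. The set where $\varphi>0$ in $\PP(\C^{A'})$ is covered by the open sets $\{\varphi(\xi|_A)>0\}$ and $\{\xi|_{A'\setminus A}\neq0\}$. Their indices are at most $\nu_\varphi(A)$ and $|A'\setminus A|$.

(2). We may assume that $k:=\nu_\varphi(A)$ and $l:=\nu_{-\varphi}(A)$ are positive. The disjoint open sets $\{\varphi>0\}$ and $\{\varphi<0\}$ carry rational cycles of dimensions $2k-2$ and $2l-2$ that are non-zero in the homology of $\PP(\C^A)$. If $k+l>|A|$, then the intersection product of these classes is non-zero. This is impossible for disjoint cycles.

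(3). The space $\PP(V\cap\C^A)$ has index at least $|A|-u$. It is covered by the open sets $\{\varphi_j(\xi|_{I_j})>0\}$, whose indices are at most $\nu_{\varphi_j}(A\cap I_j)$.
\end{proof}

\subsection{From approximate inverses to bisections}
Let a free group $\Gamma$ act on a totally disconnected compact Hausdorff space $X$. The arrow $(t,x)$ of $\G=\Gamma\ltimes X$ goes from $x$ to $tx$.

\begin{thm}\label{thm:tree}
Let $K,U\subseteq X$ be clopen. If there are $a,b\in C_c(\G)$ such that $E:=1_K-b1_Ua$ satisfies $\min\{\|E\|_{*d},\|E\|_{*r}\}<1$, then $K\prec U$.
\end{thm}
\begin{proof}
We may assume that the scalars are complex, that $a=1_Ua1_K$ and $b=1_Kb1_U$ are locally constant, and that $\Gamma$ is finitely generated. Choose conjugate exponents $p,q\in(1,\infty)$ with
\begin{equation}\label{eq:pq}
\tfrac1p\|E\|_{*d}+\tfrac1q\|E\|_{*r}<1.
\end{equation}
We view $\Gamma$ as a tree with positively oriented edges $(v,sv)$, where $s$ runs over a free basis. Let $\rho$ be its metric and let $\bar e$ denote the reverse of an oriented edge $e$.

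Fix $x\in X$. Put $K_x:=\{t\in\Gamma:tx\in K\}$, define $U_x$ in the same way, and let $k_v:=1_{K_x}(v)$ and $u_v:=1_{U_x}(v)$. Each $f\in C_c(\G)$ acts on $\G_x\cong\Gamma$ by the matrix $f_{t,t'}:=f(tt'^{-1},t'x)$. Choose $n\geq1$, independent of $x$, such that the matrices of $a$, $b$ and $E$ vanish when $\rho(t,t')>n$. We will construct an injection $K_x\to U_x$ by a local rule.

\smallskip
\emph{Step 1: forms on the edges.} Let $I_v:=\{t\in K_x:\rho(t,v)\le n\}$. A matrix $H$ over a finite subset of $K_x$ defines the form
\[
[H](\xi):=\operatorname{Re}\sum_{t,t'}H_{t,t'}\,|\xi_t|^{p-2}\,\overline{\xi_t}\,\xi_{t'},
\]
where $|z|^{p-2}\bar z$ is read as $0$ at $z=0$. Let $L$ be the size of a ball of radius $n$, and let $\epsilon_{t,t'}$ be the matrix units. By \eqref{eq:pq}, the numbers
\[
\kappa_t:=1-\tfrac1q\sum_{t'}|E_{t,t'}|-\tfrac1p\sum_{t'}|E_{t',t}|
\]
are positive. For $v\in\Gamma$ define two matrices, both supported on $I_v\times I_v$:
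\begin{align*}
R_v&:=\sum_{t,t'}b_{t,v}a_{v,t'}\,\epsilon_{t,t'},\\
T_v&:=\sum_t\Big(\tfrac1q|E_{t,v}|\,\epsilon_{t,t}+\tfrac1p|E_{t,v}|\,\epsilon_{v,v}-E_{t,v}\,\epsilon_{t,v}\Big)+\frac1L\sum_{t\in I_v}\kappa_t\,\epsilon_{t,t}.
\end{align*}
By Young's inequality, $[T_v]>0$ on $\C^{I_v}\setminus\{0\}$. The form $[R_v]$ vanishes on the subspace $\{\sum_ta_{v,t}\xi_t=0\}$, which has codimension at most $u_v$. Summing entrywise, we get
\begin{equation}\label{eq:sumzero}
\sum_v(T_v-R_v)=1_K-E-ba=0.
\end{equation}

For an oriented edge $e=(v,v')$, let $\Gamma_e$ be the set of vertices closer to $v$ than to $v'$. Put
\[
H_e:=\sum_{z\in\Gamma_e}(T_z-R_z),\qquad I_e:=I_v\cap I_{v'}.
\]
By \eqref{eq:sumzero}, $H_{\bar e}=-H_e$. The matrix $H_e$ is supported on $I_e\times I_e$. Indeed, for given $t,t'$ the vertices $z$ with $t,t'\in I_z$ form a subtree. Unless this subtree contains both $v$ and $v'$, it lies in $\Gamma_e$ or in $\Gamma_{\bar e}$, and then the $(t,t')$-entry of $H_e$ is zero.

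Write $\sum_{e|v}$ for a sum over the oriented edges starting at $v$. The corresponding sets $\Gamma_{\bar e}$ partition $\Gamma\setminus\{v\}$. Therefore
\begin{equation}\label{eq:div}
\sum_{e|v}H_e=-\sum_{e|v}H_{\bar e}=T_v-R_v.
\end{equation}

\smallskip
\emph{Step 2: integer data.} For positively oriented $e$ and $A\subseteq I_e$, put
\[
\nu_e(A):=\nu_{[H_e]}(A),\qquad\nu_{\bar e}(A):=|A|-\nu_e(A).
\]
By Lemma~\ref{lem:index}(1), both functions are non-decreasing in $A$. By Lemma~\ref{lem:index}(2), $\nu_e\geq\nu_{[H_e]}$ for every oriented edge $e$. So \eqref{eq:div} and Lemma~\ref{lem:index}(3) give
\begin{equation}\label{eq:vertex}
\sum_{e|v}\nu_e(A\cap I_e)\geq|A|-u_v,\qquad A\subseteq I_v.
\end{equation}

We now filter by distance. For $e=(v,v')$ and $0\le i,j\le n$, put
\[
Q_e^j:=\{t\in K_x\cap\Gamma_e:j\le\rho(t,v)\le n-1\},\qquad N_e(i,j):=\nu_e(Q_e^i\cup Q_{\bar e}^j).
\]
Then $I_e=Q_e^0\sqcup Q_{\bar e}^0$, $Q_e^n=\emptyset$, and
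\begin{equation}\label{eq:dual}
N_e(i,j)+N_{\bar e}(j,i)=|Q_e^i|+|Q_{\bar e}^j|.
\end{equation}
For $0\le j\le n-1$ define the non-negative integers
\[
\alpha_j(e):=N_e(j,j)-N_e(j+1,j),\qquad\beta_j(e):=N_{\bar e}(j,j+1)-N_{\bar e}(j+1,j+1).
\]
Let $\Phi_j(e):=N_e(j,j)-|Q_{\bar e}^j|$. Then $\Phi_n(e)=0$, and \eqref{eq:dual} gives $\Phi_j(\bar e)=-\Phi_j(e)$ and
\begin{equation}\label{eq:beta}
N_e(j+1,j)-|Q_{\bar e}^j|=\Phi_{j+1}(e)-\beta_j(e).
\end{equation}
The left-hand side also equals $\Phi_j(e)-\alpha_j(e)$. Hence $\alpha_j(e)-\beta_j(e)=\Phi_j(e)-\Phi_{j+1}(e)$, and so
\begin{equation}\label{eq:edge}
\Phi_j(e)=\sum_{i\geq j}\big(\alpha_i(e)-\beta_i(e)\big),\qquad\alpha_j(e)+\alpha_j(\bar e)=\beta_j(e)+\beta_j(\bar e).
\end{equation}

Apply \eqref{eq:vertex} to $A=I_v$, which has $k_v+\sum_{e|v}|Q_{\bar e}^0|$ elements. We get $\sum_{e|v}\Phi_0(e)\geq k_v-u_v$, that is,
\begin{equation}\label{eq:Hall0}
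k_v+\sum_{e|v}\sum_{i\geq0}\beta_i(e)\le u_v+\sum_{e|v}\sum_{i\geq0}\alpha_i(e).
\end{equation}
For $1\le j\le n$, apply \eqref{eq:vertex} to
\[
A=\{t\in I_v:\rho(t,v)\geq j\}=\bigsqcup_{e|v}Q_{\bar e}^{j-1}.
\]
Here $A\cap I_e=Q_e^j\cup Q_{\bar e}^{j-1}$. By \eqref{eq:beta} we get $\sum_{e|v}(\Phi_j(e)-\beta_{j-1}(e))\geq-u_v$, that is,
\begin{equation}\label{eq:Hall}
\sum_{e|v}\sum_{i\geq j-1}\beta_i(e)\le u_v+\sum_{e|v}\sum_{i\geq j}\alpha_i(e).
\end{equation}

\smallskip
\emph{Step 3: routing.} Give each vertex $v$ a finite set of inputs and a finite set of outputs, with levels in $\{0,\dots,n\}$, as follows.
\begin{itemize}
\item There are $k_v$ \emph{initial} inputs of level $0$ and $u_v$ \emph{terminal} outputs of level $n$.
\item For each edge $e$ starting at $v$ and each $0\le i\le n-1$, there are $\beta_i(e)$ inputs of level $i+1$ and $\alpha_i(e)$ outputs of level $i$, all labelled by $e$.
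\end{itemize}
Inequalities \eqref{eq:Hall0} and \eqref{eq:Hall} say that, for every $j$, the vertex $v$ has no more inputs than outputs of level at least $j$. List both sets in order of decreasing level and match them in that order. This injects the inputs at $v$ into the outputs at $v$ without lowering the level. By \eqref{eq:edge}, for each pair $\{e,\bar e\}$ and each $i$ there is also a bijection from the outputs of level $i$ labelled by $e$ or $\bar e$ onto the inputs of level $i+1$ labelled by $e$ or $\bar e$.

Start at the initial input at $t\in K_x$, and apply the vertex maps and the edge maps alternately. Each edge map raises the level. So after at most $n$ edge maps we reach a terminal output, at some vertex $\psi_x(t)\in U_x$. All the maps are injective, and no initial input lies in the range of an edge map. Hence $\psi_x:K_x\to U_x$ is injective.

\smallskip
\emph{Step 4: continuity.} Order the generators and their inverses. Label each non-initial input and each non-terminal output by its generator, its level and a serial number. Make all choices in Step~3 by the lexicographic order of these labels. Then $\psi_x(t)t^{-1}$ is determined, by a rule independent of $x$ and $t$, by the values of $a$, $b$, $1_K$ and $1_U$ over a fixed finite set of translates of $tx$. Thus $g(x):=\psi_x(1)$ is locally constant on $K$, and $\psi_x(t)=g(tx)t$.

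The set $W:=\{(g(x),x):x\in K\}$ is compact and open, with $d(W)=K$ and $r(W)\subseteq U$. Suppose that $g(x)x=g(x')x'$, and put $t:=g(x')^{-1}g(x)$. Then $tx=x'$ and $\psi_x(t)=g(x)=\psi_x(1)$. So $t=1$ and $x=x'$. Hence $W$ is a bisection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $W$ witnesses $K\prec U$, then $1_K=1_W^*1_U1_W$. Conversely, if $1_K=w1_Uv$, approximate $v$ and $w$ by elements of $C_c(\G)$ and apply Theorem~\ref{thm:tree}.
\end{proof}

\begin{rem}
If $\|E\|_I<1$, then $p=2$ satisfies \eqref{eq:pq}. The forms are then Hermitian, and one can use their ordinary signatures. The cohomological index is what allows us to assume smallness of only one of the norms $\|E\|_{*d}$ and $\|E\|_{*r}$.
\end{rem}

\section{Applications and examples}\label{sec:appl}

\subsection{Twisted partial actions of exact groups}
Reduced $L^P$-crossed products by twisted partial actions are the reduced $L^P$-algebras of twisted transformation groupoids \cite[Subsection 7.1]{BKM}. These groupoids are Hausdorff. So Theorem~\ref{thm:D} and Example~\ref{ex:A} give:

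\begin{cor}\label{cor:exact}
Consider a twisted, minimal, topologically free partial action of a countable exact group on a finite-dimensional second countable locally compact Hausdorff space. Let $P\neq\emptyset$ and $\overline P\subseteq(1,\infty)$. The reduced $L^P$-crossed product is stably finite if there is a non-zero invariant Radon measure, and it is purely infinite otherwise.
\end{cor}

\subsection{Cantor actions of free groups}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Free groups are exact, so (1) follows from Corollary~\ref{cor:exact}.

If $1\in\overline P$, then testing on the basis vectors of $\ell^p(\G_x)$ and letting $p\to1$ shows that the norm of $F^P_{\red}(\G)$ dominates $\|\cdot\|_{*d}$. By duality, it dominates $\|\cdot\|_{*r}$ if $\infty\in\overline P$. The norm of $\ell^1(\Gamma,C(X))$ dominates both, and this algebra is essential by \cite[Subsection 7.1]{BKM}.

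Let $B$ be one of these algebras. If $B$ is purely infinite and $U$ is a non-empty clopen set, then $1=w1_Uv$ for some $v,w\in B$ by \eqref{eq:factor}. So $X\prec U$ by Theorem~\ref{thm:C}. Conversely, if $X\prec U$ for all such $U$, then condition (2) of Proposition~\ref{prop:criterion} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Boldrini and Prasad \cite{BP} constructed a minimal topologically free action of the free group of countably infinite rank on the Cantor set $X$ that has no invariant probability measure and fails dynamical comparison. In the absence of invariant measures, this failure means that $X\not\prec U$ for some non-empty clopen set $U$. All the algebras in the statement are simple by Theorem~\ref{thm:BKM}. By Theorem~\ref{thm:A}, $F^p_{\red}(\G)$ is purely infinite exactly when $1<p<\infty$.

Let $B$ be $F^1_{\red}(\G)$, $F^\infty_{\red}(\G)$, $F_I(\G)$ or $\ell^1(\Gamma,C(X))$. If $1_U$ were infinite in $B$, then Lemma~\ref{lem:absorb} and Theorem~\ref{thm:tree} would give $X\prec U$. So the corner $1_UB1_U$ is finite.

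Apply Lemma~\ref{lem:mult} with $K=Z=X$ and $n=0$, so that $\B$ consists of the clopen sets. We get a piecewise injection $X\times[2m]\to U\times[m]$. Its restriction to $U\times[m]$ is not surjective. This restriction defines $s\in M_m(1_UC_c(\G)1_U)$ with $s^*s=1_U\otimes1_m\neq ss^*$. Hence $1_UB1_U$ is not stably finite.
\end{proof}

\begin{rem}
No amenable action can serve in Corollary~\ref{cor:B}. By \cite{ET}, \cite{LMW}, a minimal topologically amenable Cantor action without invariant measures satisfies $X\prec U$ for all non-empty clopen $U$. If it is topologically free, then all of its essential algebras are purely infinite by Proposition~\ref{prop:criterion}.
\end{rem}

\end{document}
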